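\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\TB}{\overline{\mathrm{tb}}}
\newcommand{\SL}{\overline{\mathrm{sl}}}

\title{Stabilization of the Braid Index in Twist Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be obtained from a knot $K$ by $n$ full twists about an unknotted circle with wrapping number $\eta$ and winding number $\omega$. Baker and Motegi conjectured that the braid index of $K_n$ grows at the rate $(\eta-\omega)/2$. We prove this for every twist family, with bounded error. The main step is a stabilization theorem: for large $n$, one more twist changes the maximal self-linking and Thurston--Bennequin numbers by exactly $\omega^2-\eta$. As an application, we find the growth of the braid index of an arbitrary satellite as a function of its framing.
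\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot and $c$ an unknotted circle disjoint from it. For $n\in\Z$, let $K_n$ be the result of $n$ right-handed full twists along a disk bounded by $c$. The \emph{wrapping number} $\eta$ is the least number of points in which such a disk meets $K$, and the \emph{winding number} is $\omega=|\mathrm{lk}(K,c)|$. In \cite{BM}, Kenneth Baker and Kimihiko Motegi proved that the braid index satisfies $\limsup_{n\to\infty} b(K_n)/n\leq(\eta-\omega)/2$. Their \emph{Stable Braid Index Conjecture}, which they relate to a conjecture of Nutt \cite{Nutt}, asserts that $b(K_n)/n$ converges to this bound. Their upper bound settles the case $\eta=\omega$. They also proved the case $\eta=2$, $\omega=0$ under a hypothesis that rules out cancellation in the HOMFLYPT polynomial. To our knowledge even their weak conjecture, that $b(K_n)$ grows linearly when $\eta>\omega$, has remained open. One difficulty is that $\eta$ is a minimum over disks alone. The annular degrees of Floer homologies can stay bounded while $\eta$ grows \cite{Mar}, and Qiuyu Ren recently showed that the Kauffman bracket can fail to detect $\eta$ \cite{Ren}.

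For torus links, the effect of twisting on Khovanov homology was analyzed by Marko Sto\v{s}i\'{c} \cite{Sto}, and its effect on the Khovanov homotopy type by Michael Willis \cite{Wil}. Their arguments rest on a dichotomy. A local move in a long twist region either leaves the strands parallel or creates a turnback, and a turnback can be pulled along the twist to simplify the picture. Willis fixes a quantum degree and shows that, past a threshold, no term with a turnback can contribute to it.

In this paper we prove the conjecture using dividing curves in contact topology, where a similar dichotomy appears. Write $\SL$ and $\TB$ for the maximal self-linking and Thurston--Bennequin numbers of a knot type.

\begin{theorem}\label{main}
For every twist family there is a constant $C$ such that
\[\Big|\,b(K_n)-\frac{\eta-\omega}{2}\,|n|\,\Big|\leq C\qquad\text{for all }n\in\Z.\]
In particular, the Stable Braid Index Conjecture holds.
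\end{theorem}

\begin{theorem}\label{stab}
For every twist family there is an integer $M$ such that, for all $n\geq M$,
\[\SL(K_{n+1})=\SL(K_n)+\omega^2-\eta,\qquad \TB(K_{n+1})=\TB(K_n)+\omega^2-\eta.\]
\end{theorem}

\begin{corollary}\label{satellite}
Let $J$ be a knot and $P$ a pattern with wrapping number $\eta\geq2$ and winding number $\omega$. The satellite of $J$ with pattern $P$ and framing $n$ has braid index $\frac{\eta-\omega}{2}|n|+O(1)$.
\end{corollary}

\begin{corollary}\label{bounded}
The braid index is bounded on a twist family if and only if $\eta=\omega$. The crossing number of $K_n$ is at least $(\eta-\omega)|n|-O(1)$.
\end{corollary}

The proof of Theorem \ref{stab} runs as follows. We surround a Legendrian representative of $K_n$ by a convex Heegaard surface. Its dividing curves form helices on finitely many tubes, and the helix associated with $c$ has at least $n-O(1)$ turns. A bypass along a helix would create a turnback, so a surface of minimal complexity has no such bypass. This forces almost all of the dividing set into spirals, which close up to the pieces of an embedded surface. An Euler characteristic count shows that every component reaching $c$ is a disk. Each of these disks meets the knot at least $\eta$ times, and each intersection lowers its contact framing.

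\begin{remark}
Our exclusion of turnbacks resembles that in \cite{Sto,Wil}; Khovanov spectra play no role here. The idea of reading a normal surface from dividing curves that admit no bypasses, and of controlling the holonomy around its pieces, is due to Colin, Giroux and Honda \cite{CGH}. They work in a fixed closed manifold, where the surfaces have Euler characteristic zero. In our setting the surfaces have boundary. The boundary term in Proposition \ref{surface} is what separates disks from surfaces of higher genus.
\end{remark}

\begin{question}
Is $b(K_{n+1})-b(K_n)=(\eta-\omega)/2$ for all large $n$? This would follow from an analogue of Theorem \ref{stab} for $\SL$ under left-handed twisting, where we obtain only a bounded error.
\end{question}

Section 2 recalls convex surface theory and proves the lemma on turnbacks. Section 3 fixes notation, chooses a minimal surface position, and outlines the strategy. Section 4 treats right-handed twisting and proves Theorem \ref{stab}. Left-handed twisting is much simpler and occupies section 5. Section 6 deduces Theorem \ref{main} and the corollaries. If $\eta\leq1$ the family is constant, so we assume $\eta\geq2$.

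\section{Convex surfaces}

\subsection{Basic Definitions and Properties}

We work in the standard tight contact structure on $S^3$. The following facts are standard; see \cite{Gir,Hon,EH}.

\begin{itemize}
\item[(C1)] A Legendrian knot of genus $g$ satisfies Bennequin's inequality $\tb+|\rot|\leq2g-1$. The number $\SL$ is the maximum of $\tb-\rot$ over Legendrian representatives. Destabilizing raises $\tb$ and does not lower $\tb-\rot$. Hence $\TB$ and $\SL$ are each attained by a knot that does not destabilize.

\item[(C2)] A compact oriented surface $S$, closed or with Legendrian boundary of non-positive twisting, can be perturbed to be convex. Its dividing set $\Gamma$ separates it into regions $S_+$ and $S_-$, and $\rot(\partial S)=\chi(S_+)-\chi(S_-)$ if $S$ has boundary. If $S$ is a sphere then $\Gamma$ is connected. Otherwise $\Gamma$ has no contractible closed component.

\item[(C3)] Take disjoint closed curves, and arcs with endpoints on $\Gamma$, all transverse to $\Gamma$. Suppose that every component of the complement of these curves and $\Gamma$ touches $\Gamma$. Then the curves can be made Legendrian by a perturbation that preserves $\Gamma$. A closed curve $\gamma$ then has twisting $-\frac12|\gamma\cap\Gamma|$ relative to $S$.

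\item[(C4)] Suppose two convex surfaces meet along a Legendrian corner of a region $B$. The endpoints of their dividing curves alternate along the corner. After the corner is rounded, a traveler along the dividing set, seen from outside $B$, steps to the next endpoint on the right \cite[Lemma 3.11]{Hon}. (The handedness can be read from $\ker(\cos\pi z\,dx-\sin\pi z\,dy)$, where the dividing curves of a round vertical cylinder are left-handed spirals.)

\item[(C5)] A solid torus with convex boundary, whose meridian meets $\Gamma$ twice, is a standard neighborhood of a Legendrian core. The dividing curves give the contact framing of the core. If they are left-handed relative to some longitude, then the Legendrian ruling curves in that direction are Legendrian isotopic to the core. If a bypass attached from outside raises the framing by one, then the core destabilizes.

\item[(C6)] A bypass is attached along a Legendrian arc that meets $\Gamma$ in three points. Draw this arc vertically, and let the three strands of $\Gamma$, from top to bottom, have left ends $L_i$ and right ends $R_i$. Pushing the surface across the bypass replaces the arcs $L_iR_i$ by
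\begin{align*}
&L_2L_3,\quad R_1R_2,\quad L_1R_3&&\text{if the bypass is on the viewer's side,}\\
&L_1L_2,\quad R_2R_3,\quad R_1L_3&&\text{if it is on the far side.}
\end{align*}
An innermost boundary-parallel dividing arc on a convex surface, other than a disk with a single dividing arc, yields a bypass along its boundary. On a convex sphere, if one of the two moves leaves $\Gamma$ connected, then the corresponding bypass exists in a collar of the sphere \cite{Hon2}.
\end{itemize}

\subsection{The Turnback Lemma}

Let $A=\partial D^2\times[0,1]$ be the side of an embedded solid cylinder. A \emph{helix with $2r$ strands and $t$ turns} consists of $2r$ equally spaced parallel spirals crossing $A$, each rotating through the angle $2\pi t$. It is left-handed when $t<0$. In that case, seen from outside the upright cylinder, a strand descends as it moves to the right. A vertical arc meets the helix in $2r|t|+O(1)$ points.

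\begin{lemma}\label{turnback}
Suppose $A$ lies in a convex surface and meets $\Gamma$ in a helix with $2r$ strands. Attach a bypass along a vertical arc of $A$.
\begin{enumerate}
\item If $r\geq2$, some core curve of $A$ meets the new dividing set in $2r-2$ points.
\item Suppose $r=1$, and that either the helix is left-handed and the bypass is outside, or the helix is right-handed and the bypass is inside. Then the result is a helix with $|t|$ lowered by one.
\item In the other cases with $r=1$, some core curve of $A$ is disjoint from the new dividing set.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\geq2$, the three points lie on different strands. The ends $L_i$ lead to one boundary circle of $A$ and the ends $R_i$ to the other. Either move in (C6) produces two turnbacks and leaves $2r-2$ strands crossing $A$. Pulling the turnbacks along the helix to $\partial A$ clears a core curve of everything else.

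If $r=1$, by mirror symmetry we may take the helix left-handed. Seen from outside, one turn of it joins $R_1$ to $L_3$. The ends $L_1,L_2$ lead to the top and $R_2,R_3$ to the bottom. The first move in (C6) gives two crossing strands, each with one turn fewer. The second gives two turnbacks and closes that turn into a core curve.
\end{proof}

\section{The Setup}

\subsection{Notations and Bounding Lemmas}

The following data are chosen once, independently of $n$.

\begin{itemize}
\item $V$ is the solid torus exterior to $c$, with meridian $\mu$ and Seifert longitude $\lambda$. They are oriented so that $K$ is homologous to $\omega\lambda$ and $\lambda+\mu$ is right-handed.
\item $f_n:V\to S^3$ is the embedding with $n$ twists. Thus $f_n(K)=K_n$, and $f_n(V)$ has Seifert longitude $\lambda-n\mu$.
\item $\ell$ is the Seifert longitude of $K$. Its image under $f_n$ has linking number $\omega^2n$ with $K_n$.
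\item $G$ is a connected trivalent graph containing $K$ and $c$ as loop edges, such that the exterior $H$ of a regular neighborhood $N$ of $G$ is a handlebody. To obtain $G$, take a tunnel system for $K\cup c$ and slide the tunnels until $K$ and $c$ each carry one endpoint.
\item $\Sigma=\partial H$. We arrange that $H\subset V$ and that the once-punctured torus of $\Sigma$ around $c$ lies in $\partial V$.
\item The \emph{ordinary belts} are the meridians on $\Sigma$ of the edges of $G$ other than $c$. The \emph{belts} are these curves together with $\mu$. They form a pants decomposition of $\Sigma$.
\item Each belt has an annular neighborhood, its \emph{tube}. An ordinary tube is the side of a cylinder in $N$. The tube of $\mu$ is the side of a cylinder in $V$. So $H$ is on the outside of an ordinary tube and on the inside of the tube of $\mu$.
\item $\Delta$ is a system of disks cutting $H$ into one ball. We arrange that $\partial\Delta$ meets each tube in a nonempty set of vertical arcs, called \emph{sides}. The sides cut the tubes into \emph{rectangles}.
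\end{itemize}
Constants implied by $O(\cdot)$ depend only on these data and on the surface $S$ chosen in section 4.3.

Now fix $n\geq0$ and a Legendrian knot $\Lambda$ of type $K_n$ that does not destabilize. A \emph{position} is an embedding $f:V\to S^3$, isotopic to $f_n$, such that $f(K)=\Lambda$ and $f(\Sigma)$ is convex. We suppress $f$ and write $\Gamma$ for the dividing set of $\Sigma$. From now on $N$ means the complement of $H$ in $S^3$.

\begin{lemma}\label{belts}
In any position, no belt can be isotoped off $\Gamma$.
\end{lemma}

\begin{proof}
Each belt bounds a disk that induces the surface framing. A nonseparating belt disjoint from $\Gamma$ satisfies the hypothesis of (C3). It would give a Legendrian unknot with $\tb=0$, contradicting (C1). Each side of a separating belt contains a nonseparating one, and so meets $\Gamma$. Hence the same argument applies to separating belts.
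\end{proof}

Suppose each ordinary belt meets $\Gamma$ twice. Cut $N$ along convex disks bounded by the belts of the edges adjacent to $K$ and to $c$, and round the corners. This splits off a solid torus $U$ around $\Lambda$, and makes $\partial V$ convex. The dividing sets of $\partial U$ and $\partial V$ are obtained from $\Gamma$ by joining two endpoints with an arc.

\begin{definition}
A position is \emph{admissible} if each ordinary belt meets $\Gamma$ twice and $U$ is a standard neighborhood of $\Lambda$.
\end{definition}

Admissible positions exist: make the rest of the graph Legendrian, and let $N$ be a standard neighborhood of it.

In an admissible position, let $2r$ be the geometric intersection number of $\Gamma$ with $\mu$. By Lemma \ref{belts}, $r\geq1$. Put $r_\mu=r$, and $r_e=1$ for an ordinary belt $e$. After adjusting the parametrization of $\Sigma$, we may assume that $\Gamma$ is in Dehn--Thurston form. In the tube of $e$ it is a helix with $2r_e$ strands and $t_e$ turns. In each pair of pants it is the standard system of arcs with boundary numbers $(2,2,2)$ or $(2r,2r,2)$. In particular,
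\begin{equation}\label{pants}
\text{$\Gamma$ meets $\partial\Delta$ in $O(r)$ points outside the tubes.}
\end{equation}
We write $t_K$ for the number of turns on the tube around $K$.

\begin{lemma}\label{slopes}
The dividing curves of $\partial V$ are parallel to $\lambda-x\mu$ for a rational number $x>n$, and
\[t_\mu=-x+O(1),\qquad \tb(\Lambda)=\omega^2n+t_K+O(1).\]
\end{lemma}

\begin{proof}
On $\partial V$ and $\partial U$, each dividing strand makes $O(1)$ turns outside the tube. This gives both formulas, the second by (C5). By (C3), a curve parallel to the dividing set of $\partial V$ can be made a Legendrian $(p,q)$ torus knot with $\tb=pq$, where $p>0$ and $q/p=n-x$. Bennequin's inequality forces $q<0$.
\end{proof}

From now on $n$ is large enough that $t_\mu<0$. Call an admissible position \emph{minimal} if it minimizes $r$ and, subject to this, minimizes the sum of $|t_e|$ over ordinary belts. These $t_e$ are half-integers, so a minimal position exists.

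\begin{lemma}\label{nobypass}
In a minimal position, there is no bypass in $H$ attached along a vertical arc of a tube.
\end{lemma}

\begin{proof}
Pushing $\Sigma$ across such a bypass gives a new position that differs from the old one only along that tube. Apply Lemma \ref{turnback}. Case 1 gives an admissible position with smaller $r$. Case 3 contradicts Lemma \ref{belts}.

Case 2 does not occur on the tube of $\mu$, where the helix is left-handed and the bypass is inside. On the tube around $K$ it would destabilize $\Lambda$, by (C5). On any other tube it gives an admissible position with the same $r$ and smaller $\sum|t_e|$.
\end{proof}

\subsection{The Main Strategy}

By Lemma \ref{slopes}, we want to show that $t_K\leq-\eta x+O(1)$. We will construct a surface $F\subset H$ with about $2r_e|t_e|$ boundary curves in the tube of each belt $e$. Capping the ordinary belts with disks gives a surface in $V$, which meets $K$ about $2|t_K|$ times and has about $2rx$ boundary curves parallel to $\mu$. It is then enough to show that each component with boundary is a disk.

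\begin{example}
Let $K$ be the Whitehead double of the Whitehead pattern, so that $\eta=4$ and $\omega=0$. The circle $c$ bounds a once-punctured torus disjoint from $K$. Thus the genus of $K_n$ is bounded, and Bennequin's inequality gives only $\SL(K_n)\leq O(1)$. If $F$ could consist of copies of this torus, we would learn nothing about $t_K$. But every capped component with boundary will have Euler characteristic at least $1$, which excludes it. The result is $\SL(K_n)=-4n+O(1)$ and $b(K_n)=2n+O(1)$ for $n\geq 0$.
\end{example}

\section{The Main Result For Right-Handed Twisting}

Fix a minimal position. Since $\Sigma\setminus\partial\Delta$ is connected, (C3) lets us make $\partial\Delta$ Legendrian, together with the vertical midline of each rectangle between its first and last points on $\Gamma$. Make $\Delta$ convex, cut $H$ along it, and round the corners. We obtain a ball $B$, whose dividing set $\Gamma_B$ is connected by (C2). We always view $\partial B$ from outside $B$.

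The curve $\Gamma_B$ is a chain of \emph{segments}. These are the components of $\Gamma\setminus\partial\Delta$ and the dividing arcs on the two copies of $\Delta$. Each side appears twice on $\partial B$, as a corner between a rectangle and a copy of $\Delta$. Give each side a coordinate in which the points of $\Gamma$ are consecutive integers and the endpoints of the dividing arcs of $\Delta$ are half-integers. By (C4), $\Gamma_B$ steps half a unit to its right at each corner.

\subsection{Spirals}

A segment in a rectangle is \emph{regular} if it runs from one vertical edge to the other. A rectangle in the tube of $e$ has $2r_e|t_e|+O(r)$ regular segments.

\begin{lemma}\label{turns}
Draw a rectangle $Q$ upright, and let $s_1,\dots,s_m$ be its regular segments from top to bottom. They occur along $\Gamma_B$ in the cyclic order
\[s_1,s_3,s_5,\dots,s_6,s_4,s_2.\]
The arc of $\Gamma_B$ between the successive terms $s_i$ and $s_{i+2}$ joins the right end of $s_i$ to the left end of $s_{i+2}$.
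\end{lemma}

\begin{proof}
Consider the part of the midline from $s_i$ to $s_{i+2}$, and label the six ends as in (C6). Outside a small disk around this arc, $\Gamma_B$ is a crossingless matching of the six ends. Of the five such matchings, only two make $\Gamma_B$ connected:
\[\{L_2L_3,\ R_1R_2,\ L_1R_3\}\qquad\text{and}\qquad\{L_1L_2,\ R_2R_3,\ R_1L_3\}.\]
For the first, the far-side move leaves $\Gamma_B$ connected. By (C6) there would be a bypass in $B\subset H$, contradicting Lemma \ref{nobypass}. So the second holds for every $i$. That is, the right end of $s_i$ is joined to the left end of $s_{i+2}$ by an arc that avoids $s_{i+1}$.

Orient $\Gamma_B$ so that $s_1$ runs from left to right. The directions of the $s_i$ alternate. Let $I_i$ be the oriented arc of $\Gamma_B$ from the odd-indexed one of $s_i,s_{i+1}$ to the even-indexed one. The previous paragraph shows that $s_{i+2}\subset I_i$ for both parities of $i$. Hence $I_1\supset I_2\supset\cdots$, which gives the stated order.
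\end{proof}

Let $\tau_i$ denote the arc of Lemma \ref{turns}, starting with $s_i$ and ending with $s_{i+2}$.

\begin{lemma}\label{returning}
If a dividing arc of $\Delta$ has both endpoints on one side, then they lie within $O(r)$ of the ends of that side.
\end{lemma}

\begin{proof}
Call such an arc returning. An innermost returning arc joins, in $\Gamma_B$, two adjacent segments that enter a neighboring rectangle. If both are regular, Lemma \ref{turns} shows that they are $s_1,s_2$ or $s_{m-1},s_m$. So innermost returning arcs lie within $O(r)$ of the ends.

Every returning arc encloses an innermost one, and therefore has an endpoint within $O(r)$ of an end. Thus there are $O(r)$ returning arcs. The interval enclosed by a returning arc contains only endpoints of returning arcs, so it has length $O(r)$.
\end{proof}

Trim $O(r)$ from the ends of each side, so as to remove all endpoints of returning arcs. A dividing arc of $\Delta$ is \emph{regular} if both its endpoints lie on the trimmed sides. The regular arcs joining two given sides are parallel and consecutive. Call such a family a \emph{band}; it appears twice on $\partial B$. The regular segments of a rectangle also form a band. The number of bands is $O(1)$. By \eqref{pants} and Lemma \ref{returning}, all but $O(r)$ segments are regular.

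Each band determines an isometry between the coordinate lines of its two sides. This isometry matches the endpoints of its segments and preserves the traveler's right-hand side. A \emph{cycle} is a closed path on $\partial B$ that passes alternately through bands in rectangles and bands in copies of $\Delta$, using each at most once. There are only $O(1)$ possible cycles.

Let $|\gamma|$ be the number of corners crossed by a cycle $\gamma$. The composite of the isometries around $\gamma$ is a translation. Let $d(\gamma)$ be its signed length, measured toward the traveler's right. This does not depend on the direction of travel.

A regular segment is \emph{central} if it is neither first nor last in its band. A \emph{run} is a maximal chain of central segments in $\Gamma_B$. All but $O(r)$ segments are central, so there are $O(r)$ runs.

\begin{lemma}\label{runs}
A run that enters some rectangle twice winds periodically around a single cycle $\gamma$, and
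\begin{equation}\label{holonomy}
d(\gamma)+\tfrac12|\gamma|=2.
\end{equation}
The distinct cycles of runs with at least three full periods can be realized by disjoint simple closed curves on $\partial B$.
\end{lemma}

\begin{proof}
Suppose the run enters $Q$ twice. Since $s_1$ and $s_m$ are not central, Lemma \ref{turns} shows that the run contains some $\tau_i$. All segments of $\tau_i$ are central, and the step at a corner is the same for all strands. So the right-hand neighbors of these segments fit together into an arc of $\Gamma_B$ from $s_{i+1}$ to $s_{i+3}$. This arc is $\tau_{i+1}$, and it passes through the same bands as $\tau_i$.

As long as the run continues past $s_{i+2}$, the left-hand neighbors of its segments likewise form an arc of $\Gamma_B$ starting with $s_{i+1}$. They therefore follow $\tau_{i+1}$, and the run passes through the same bands again. By induction in both directions, the sequence of bands along the run is periodic, with the period given by $\tau_i$.

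If another rectangle occurred twice in this period, the same argument would make the run periodic with a period that avoids $Q$. This is impossible. A band in a copy of $\Delta$ determines the rectangles at its ends, so it is not repeated either. Thus the period is a cycle $\gamma$. In one period the run moves two units to its right, from $s_i$ to $s_{i+2}$. The bands contribute $d(\gamma)$ and each corner contributes $\frac12$, which proves \eqref{holonomy}.

For the last claim, say that a segment has \emph{type $\gamma$} if $\Gamma_B$ follows $\gamma$ for a full period from that segment in each direction. A segment has at most one type. Choose $\tau_i$ in the middle of a run with at least three periods, and close it up along the midline of $Q$ from $s_{i+2}$ to $s_i$. This simple closed curve realizes $\gamma$, and meets only $s_{i+1}$ and the segments of $\tau_i$. All of these have type $\gamma$; for $s_{i+1}$, use the neighbors $\tau_{i-1}$ and $\tau_{i+1}$ of $\tau_i$. Two such curves that intersect must meet a common segment, so curves for different cycles are disjoint.
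\end{proof}

\subsection{The Surface}

\begin{proposition}\label{surface}
There is a properly embedded two-sided surface $F\subset H$ whose boundary consists of $2r_e|t_e|+O(r)$ copies of each belt $e$, and which has the following property. Suppose a component $F'$ has $n_\mu$ boundary curves parallel to $\mu$, and has $n_+$ and $n_-$ boundary curves on ordinary tubes with right-handed and left-handed helices respectively. Then
\begin{equation}\label{euler}
\chi(F')=r\,n_\mu+n_+-n_-.
\end{equation}
\end{proposition}

\begin{proof}
Consider the runs with at least three full periods, and their cycles. For each such cycle $\gamma$, let $y_\gamma$ be the total number of full periods in its runs. There are $O(r)$ runs, and each has $O(1)$ segments that are not counted. So for each band on $\partial B$, the sum of $y_\gamma$ over the cycles through it is the number of its segments, up to $O(r)$.

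Consider the following linear \emph{matching equations} on a vector $z=(z_\gamma)$: for each band in $\Delta$, its two copies on $\partial B$ receive the same total weight. The vector $y$ satisfies these up to $O(r)$. Only finitely many systems of equations can arise. By Hoffman's error bound \cite{Hof}, there is a non-negative real solution within $O(r)$ of $y$. Write it as a non-negative combination of a fixed finite set of non-negative integral solutions, and round the coefficients down to even integers. This gives a solution $z$ with even entries and $z-y=O(r)$.

Take $z_\gamma$ parallel copies of each curve from Lemma \ref{runs}. They bound disjoint disks in $B$. By the matching equations, these disks glue across $\Delta$ to an embedded surface $F\subset H$. It is the double of the surface with weights $z/2$, so it is two-sided. Its boundary crosses rectangles from one vertical edge to the other, and hence consists of belts. The number of them in each tube is as stated.

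The arcs $F'\cap\Delta$ cut a component $F'$ into disks, and each arc accounts for four corners. By \eqref{holonomy},
\[\chi(F')=\sum\Big(1-\frac{|\gamma|}4\Big)=\frac12\sum d(\gamma),\]
where the sums run over the disks of $F'$.

Orient $F'$. At each point where $F'$ meets a side, orient the coordinate line of that side by the normal direction of $F'$. Each oriented edge of the cell structure on $F'$ follows a band, whose isometry is now a translation. The translation lengths form a $1$-cochain on $F'$. Along the oriented boundary of any disk, the normal direction points to the traveler's left. So the cochain takes the value $-d(\gamma)$ on that boundary.

The two copies of a band in $\Delta$ give the same isometry, so interior edges cancel when we sum over the disks. Hence $\sum d(\gamma)$ is the sum, over the components of $\partial F'$, of the rightward displacement of the helix after one circuit of the tube, as seen from outside $H$.

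This displacement is $\pm2r_e$. The tube of $\mu$ is seen from outside its cylinder and its helix is left-handed, so the displacement is $2r$. An ordinary tube is seen from inside its cylinder. There the displacement is $-2$ for a left-handed helix and $2$ for a right-handed one. This proves \eqref{euler}.
\end{proof}

\begin{corollary}\label{disks}
There is an $n_0$, independent of $\Lambda$, such that for $n\geq n_0$ we have $r=1$ and
\[t_K\leq-\eta x+O(1).\]
\end{corollary}

\begin{proof}
By Lemma \ref{slopes}, $F$ has $2rx+O(r)$ boundary curves parallel to $\mu$, where $x>n$. This number is positive once $n$ exceeds a constant that does not depend on $r$.

Let $F'$ be a component with $n_\mu\geq1$. Cap its ordinary boundary curves with meridian disks of the edges of $G$. We obtain a connected, properly embedded surface $\widehat F'\subset V$ with nonempty boundary, and \eqref{euler} gives
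\[1\geq\chi(\widehat F')=r\,n_\mu+2n_+.\]
Therefore $r=n_\mu=1$ and $n_+=0$, and $\widehat F'$ is a meridian disk of $V$.

This disk meets $K$ at least $\eta$ times, and does so exactly at the caps in the tube around $K$. Since $n_+=0$, the helix on that tube is left-handed. Summing over the $2x+O(1)$ components of this kind gives $2|t_K|\geq2\eta x-O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

\begin{theorem}\label{bound}
For all sufficiently large $n$, every Legendrian knot $\Lambda$ of type $K_n$ that does not destabilize satisfies
\[\tb(\Lambda)+|\rot(\Lambda)|\leq(\omega^2-\eta)n+O(1).\]
\end{theorem}

\begin{proof}
Since $r=1$, (C5) shows that $V$ is a standard neighborhood of a Legendrian unknot $\Lambda_0$. Write $\tb(\Lambda_0)=-k$. Then $k\geq1$, $x=n+k$ and $|\rot(\Lambda_0)|\leq k-1$. Lemma \ref{slopes} and Corollary \ref{disks} give
\begin{equation}\label{tbbound}
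\tb(\Lambda)\leq\omega^2n-\eta(n+k)+O(1).
\end{equation}

Choose, independently of $n$, a connected oriented surface $S\subset V\setminus\mathrm{int}\,U$ bounded by $\ell$ and $\omega$ copies of $-\lambda$. Put its boundary on Legendrian rulings of $\partial U$ and $\partial V$, and make it convex. For large $n$ the dividing curves on both tori are left-handed relative to these rulings. So the rulings are Legendrian isotopic to $\Lambda$ and $\Lambda_0$, and (C2) gives
\[\rot(\Lambda)-\omega\,\rot(\Lambda_0)=\chi(S_+)-\chi(S_-).\]

The surface $S$ has no boundary-parallel dividing arc. Such an arc would yield a bypass along a ruling. By Lemma \ref{turnback}, a bypass outside $U$ would destabilize $\Lambda$. A bypass inside $V$ would make $\mu$ disjoint from the dividing set, giving a Legendrian unknot with $\tb=0$.

For each region $R$ into which the dividing set cuts $S$, let $i(R)$ be $\chi(R)$ minus a quarter of the number of corners of $R$. No region is a disk with zero or two corners, so $i(R)\leq0$. The sum of all the $i(R)$ is $\chi(S)$. The positive and negative regions have the same total number of corners, so
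\[|\chi(S_+)-\chi(S_-)|=\Big|\sum_{R\subset S_+}i(R)-\sum_{R\subset S_-}i(R)\Big|\leq|\chi(S)|.\]
Hence $|\rot(\Lambda)|\leq\omega k+O(1)$. Add this to \eqref{tbbound} and use $\omega\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By (C1) and Theorem \ref{bound}, the integers
\[\SL(K_n)-(\omega^2-\eta)n\qquad\text{and}\qquad\TB(K_n)-(\omega^2-\eta)n\]
are bounded above for $n\geq0$. It suffices to show that both are non-decreasing for $n\geq n_0$.

Let $\Lambda$ attain the maximum in question without destabilizing, and take a minimal position, so that $r=1$. Choose a meridian disk of $V$ that meets $U$ in $\eta$ meridian disks. Make the part outside $U$ convex, with each boundary curve Legendrian and meeting the dividing set twice. Fill it in with standard meridian disks of $U$. We obtain a convex disk with a single dividing arc, and $\Lambda$ crosses it at $\eta$ points of this arc.

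By Giroux flexibility, a neighborhood of the disk is a standard box in which the front of $\Lambda$ consists of $\eta$ horizontal strands. Insert into the box the front of a positive full twist braid. The result has type $K_{n+1}$. There are no new cusps, so $\rot$ is unchanged. If $\epsilon_1,\dots,\epsilon_\eta$ are the orientation signs of the strands, then $\tb$ changes by the writhe $\sum_{i\neq j}\epsilon_i\epsilon_j=\omega^2-\eta$.
\end{proof}

\section{The Main Result For Left-Handed Twisting}

In the other direction the wrapping number does not appear, and known inequalities suffice.

\begin{proposition}\label{left}
For $n\geq1$ we have $\SL(K_{-n})=(\omega-\omega^2)n+O(1)$, where the implied constant depends only on $K\cup c$.
\end{proposition}

\begin{proof}
Let $T\subset V$ be the closure of the braid $\sigma_1\cdots\sigma_{\omega-1}$ if $\omega\geq1$, and a small unknot if $\omega=0$. The knots $K$ and $T$ are homologous in $V$, so they cobound a connected oriented surface in $V\times[0,1]$. Applying $f_{-n}$ gives a cobordism of fixed genus from $K_{-n}$ to $T_{-n}$. The latter is the $(\omega,1-\omega n)$ torus knot or the unknot. By \cite{Ras}, the Rasmussen invariant therefore satisfies $s(K_{-n})=-\omega(\omega-1)n+O(1)$. The upper bound follows from the inequality $\SL\leq s-1$ of \cite{Pla,Shu}.

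For the lower bound, realize $K$ as a Legendrian knot $P$ in the solid torus $J^1(S^1)$, with $\lambda$ as the contact framing of the core. Take the Legendrian satellite with pattern $P$ of the unknot with $\tb=-n$ and $\rot=1-n$. It has type $K_{-n}$, and by \cite{NT} its invariants are
\[\tb=\tb(P)-\omega^2n,\qquad\rot=\rot(P)+\omega(1-n).\]
So $\tb-\rot=(\omega-\omega^2)n+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{main} and the Corollaries}

Let $m(J)$ denote the mirror image of a knot $J$. A closed braid representing $J$ with $p$ strands and writhe $w$ gives $w-p\leq\SL(J)$ and $-w-p\leq\SL(m(J))$. By the generalized Jones conjecture, proved by Dynnikov and Prasolov \cite{DP} and by LaFountain and Menasco \cite{LM}, both are equalities when $p=b(J)$. Hence
\begin{equation}\label{jones}
2b(J)=-\SL(J)-\SL(m(J)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The mirror image of $K\cup c$ has the same $\eta$ and $\omega$, and $m(K_n)=m(K)_{-n}$. For $n\geq1$, Theorem \ref{stab}, Proposition \ref{left} and \eqref{jones} give
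\[2b(K_n)=-(\omega^2-\eta)n-(\omega-\omega^2)n+O(1)=(\eta-\omega)n+O(1).\]
The case $n<0$ follows by applying this to the mirror image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{satellite}]
Changing the framing is the same as twisting about a meridian $c$ of the companion solid torus. The wrapping and winding numbers of the satellite about $c$ are those of $P$ \cite[Section 3]{BM}. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
The first claim is immediate from Theorem \ref{main}. The second follows from Ohyama's theorem that the crossing number of a knot $J$ is at least $2b(J)-2$ \cite{Ohy}.
\end{proof}

\begin{thebibliography}{CGH09}

\bibitem[BM]{BM}
K.~L. Baker and K.~Motegi.
The stable crossing number of a twist family of knots and the satellite crossing number conjecture.
arXiv:2404.05308.

\bibitem[CGH09]{CGH}
V.~Colin, E.~Giroux, and K.~Honda.
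Finitude homotopique et isotopique des structures de contact tendues.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 109:245--293, 2009.

\bibitem[DP13]{DP}
I.~A. Dynnikov and M.~V. Prasolov.
Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions.
{\em Trans. Moscow Math. Soc.}, 74:97--144, 2013.

\bibitem[EH01]{EH}
J.~B. Etnyre and K.~Honda.
Knots and contact geometry I: torus knots and the figure eight knot.
{\em J. Symplectic Geom.}, 1:63--120, 2001.

\bibitem[Gir91]{Gir}
E.~Giroux.
Convexit\'e en topologie de contact.
{\em Comment. Math. Helv.}, 66:637--677, 1991.

\bibitem[Hof52]{Hof}
A.~J. Hoffman.
On approximate solutions of systems of linear inequalities.
{\em J. Research Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem[Hon00]{Hon}
K.~Honda.
On the classification of tight contact structures I.
{\em Geom. Topol.}, 4:309--368, 2000.

\bibitem[Hon02]{Hon2}
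K.~Honda.
Gluing tight contact structures.
{\em Duke Math. J.}, 115:435--478, 2002.

\bibitem[LM14]{LM}
D.~J. LaFountain and W.~W. Menasco.
Embedded annuli and Jones' conjecture.
{\em Algebr. Geom. Topol.}, 14:3589--3601, 2014.

\bibitem[Mar]{Mar}
G.~Martin.
Annular Khovanov homology and meridional disks.
arXiv:2103.01269.

\bibitem[NT04]{NT}
L.~Ng and L.~Traynor.
Legendrian solid-torus links.
{\em J. Symplectic Geom.}, 2:411--443, 2004.

\bibitem[Nut99]{Nutt}
I.~J. Nutt.
Embedding knots and links in an open book III. On the braid index of satellite links.
{\em Math. Proc. Cambridge Philos. Soc.}, 126:77--98, 1999.

\bibitem[Ohy93]{Ohy}
Y.~Ohyama.
On the minimal crossing number and the braid index of links.
{\em Canad. J. Math.}, 45:117--131, 1993.

\bibitem[Pla06]{Pla}
O.~Plamenevskaya.
Transverse knots and Khovanov homology.
{\em Math. Res. Lett.}, 13:571--586, 2006.

\bibitem[Ras10]{Ras}
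J.~Rasmussen.
Khovanov homology and the slice genus.
{\em Invent. Math.}, 182:419--447, 2010.

\bibitem[Ren]{Ren}
Q.~Ren.
A counterexample to the wrapping number conjecture.
arXiv:2609.11084.

\bibitem[Shu07]{Shu}
A.~N. Shumakovitch.
Rasmussen invariant, slice-Bennequin inequality, and sliceness of knots.
{\em J. Knot Theory Ramifications}, 16:1403--1412, 2007.

\bibitem[Sto07]{Sto}
M.~Sto\v{s}i\'{c}.
Homological thickness and stability of torus knots.
{\em Algebr. Geom. Topol.}, 7:261--284, 2007.

\bibitem[Wil]{Wil}
M.~Willis.
Stabilization of the Khovanov homotopy type of torus links.
arXiv:1511.02742.

\end{thebibliography}

\end{document}
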